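\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\bf R}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\SL}{{\rm SL}(2,\R)}
\newcommand{\PSL}{{\rm PSL}(2,\R)}

\begin{document}
\title[Flat manifolds with dominated holonomy]{Completeness of closed flat manifolds of signature $(2,2)$ with dominated holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to a finite cover, the linear holonomy of a flat manifold of signature $(2,2)$ is a pair of representations into $\PSL$. We prove that a closed such manifold is geodesically complete as soon as one of the two representations dominates the other. No assumption is made on the developing map. The case where neither dominates remains open.
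\end{abstract}

\section{Introduction}

A closed Riemannian manifold is geodesically complete. For indefinite metrics this fails in general, and it is a difficult matter even when the metric is flat. Carri\`ere \cite{carriere} proved that closed flat Lorentzian manifolds are complete. Dimension four leaves one more signature, and the following special case of the Markus conjecture.

\begin{question}
\label{quest}
Is every closed flat pseudo-Riemannian manifold of signature $(2,2)$ geodesically complete?
\end{question}

Let $M$ be such a manifold, assumed connected, and let $\Gamma=\pi_1(M)$. The model space is $V=\R^2\otimes\R^2$, with the determinant as quadratic form. The group $\SL\times\SL$ acts on $V$ by $(a,b)\cdot(\xi\otimes\eta)=a\xi\otimes b\eta$, and is a double cover of ${\rm SO}_0(2,2)$. After passing to a finite cover of $M$, the linear holonomy therefore gives two representations
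$$\rho_1,\rho_2:\Gamma\to\PSL.$$
We say that $\rho_1$ {\it dominates} $\rho_2$ if there is a constant $C$ such that the operator norms satisfy
$$\|\rho_2(\gamma)\|\le C\,\|\rho_1(\gamma)\|\qquad\text{for all }\gamma\in\Gamma.$$

Carri\`ere's theorem holds for all closed affine manifolds with parallel volume whose linear holonomy has {\it discompacity} at most one, meaning that at most one singular value can tend to zero along a sequence. Here the singular values are the four numbers $\|\rho_1\|^{\pm1}\|\rho_2\|^{\pm1}$. So his theorem applies exactly when each of $\rho_1,\rho_2$ dominates the other. Question \ref{quest} also has a positive answer for nilpotent affine holonomy \cite{fgh}, and for some solvable holonomy groups \cite{gh86}.

Recent progress concerns {\it Kleinian} manifolds, that is, quotients of domains of the model space. Tholozan \cite{tholozan} proved completeness for Kleinian flat Hermite--Lorentz manifolds. Diaf, Galiay and Hanounah proved it for Kleinian affine manifolds with parallel volume and virtually solvable holonomy \cite{dgh2}, and they obtained the following result, which is the closest to ours.

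\begin{theorem}[Diaf--Galiay--Hanounah \cite{dgh}]
\label{thm.dgh}
A closed Kleinian flat manifold of signature $(2,2)$ is complete. In particular, a closed flat manifold of signature $(2,2)$ with injective developing map is complete.
\end{theorem}

We make no assumption on the developing map, and we show that one of the two inequalities required by Carri\`ere's theorem is enough.

\begin{theorem}
\label{thm.main}
Let $M$ be a closed flat manifold of signature $(2,2)$, with linear holonomy $(\rho_1,\rho_2)$. If one of the representations $\rho_1,\rho_2$ dominates the other, then $M$ is geodesically complete.
\end{theorem}

The hypothesis allows discompacity two, and it does not require the holonomy to be discrete or to lie in a proper algebraic subgroup. For reductive holonomy it can be read on eigenvalues. We write $r$ for the spectral radius.

\begin{corollary}
\label{coro}
Let $M$ be a closed flat manifold of signature $(2,2)$ whose linear holonomy has reductive Zariski closure. If $M$ is incomplete, there are $\gamma,\gamma'\in\Gamma$ such that
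$$r(\rho_1(\gamma))>r(\rho_2(\gamma))\qquad\text{and}\qquad r(\rho_1(\gamma'))<r(\rho_2(\gamma')).$$
\end{corollary}

We do not answer Question \ref{quest} in full. The case where neither representation dominates the other is left open, and our proof breaks down there at Proposition \ref{prop.beta}.

The proof studies the two families of totally isotropic planes of $V$: the {\it $\alpha$-planes} $\xi\otimes\R^2$ and the {\it $\beta$-planes} $\R^2\otimes\eta$. If $\rho_1$ dominates $\rho_2$, Carri\`ere's method of degenerating ellipsoids shows that the leaves tangent to $\beta$-planes are convex. The leaves tangent to $\alpha$-planes need not be. The main new point is that the boundary of such a leaf carries a natural slope function, and that this function is constant. This forces the universal cover of an incomplete manifold to be foliated by complete parallel planes. We then produce a half-space by rescaling, as Fried did for similarity manifolds \cite{fried}. A half-space is excluded by a local version of a volume argument of Goldman and Hirsch \cite{gh84}.

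\subsection{Organisation of the paper}
Section \ref{sec.convex} collects general facts about convex subsets of the universal cover. Section \ref{sec.beta} describes the $\beta$-leaves. The slope function is studied in section \ref{sec.alpha}, and the foliation by complete planes is obtained in section \ref{sec.foliation}. Section \ref{sec.half} deals with half-spaces. The theorem and its corollary are proved in the last section.

\section{Convex subsets of the universal cover}
\label{sec.convex}

\subsection{The developing map}
Let $D:\tM\to V$ be the developing map, and $L$ the linear holonomy. We identify the tangent spaces of $\tM$ with $V$ through $D$.

For $x\in\tM$, let $\cV_x$ be the set of $v\in V$ such that the segment from $D(x)$ to $D(x)+v$ lifts to a path starting at $x$. We denote the endpoint of the lift by $x+v$. The set $\cV_x$ is star-shaped, the set of pairs $(x,v)$ with $v\in\cV_x$ is open, and $x+v$ is continuous on it. If $\cV_x=V$ for one point $x$, then $D$ has a continuous section, so it is a diffeomorphism and $M$ is complete.

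A subset of $\tM$ is {\it convex} if $D$ maps it homeomorphically onto a convex subset of $V$. For instance, $x+W$ is convex whenever $W\subset\cV_x$ is convex. If $sw\in\cV_x$ for $0\le s<1$ but $w\notin\cV_x$, we call $\{x+sw \mid 0\le s<1\}$ an {\it incomplete ray}.

\begin{lemma}
\label{lem.convex}
\begin{enumerate}
\item If two convex sets $S,S'$ meet, then $D(S\cap S')=D(S)\cap D(S')$.
\item If a convex set $S$ meets the incomplete ray $x+[0,1)w$, then $D(x)+w\notin D(S)$. In particular, $x+sw$ leaves every compact set as $s\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in S\cap S'$ and $q\in D(S)\cap D(S')$. The segment from $D(z)$ to $q$ lifts from $z$ both in $S$ and in $S'$, and the two lifts agree. This proves (1).

If $D(x)+w$ were in $D(S)$, the final part of the segment $[D(x),D(x)+w]$ would lift in $S$ and would extend the ray. The last assertion follows by applying this to a convex neighborhood of an accumulation point.
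\end{proof}

\subsection{An auxiliary metric}
We write $|\cdot|$ for the standard Euclidean norms of $\R^2$ and $V$. Since the hyperbolic plane ${\bf H}^2$ is contractible, there is a smooth $(\rho_1,\rho_2)$-equivariant map $\tM\to{\bf H}^2\times{\bf H}^2$. We represent its value at $x$ by a pair $(a_x,b_x)\in\SL\times\SL$, defined up to right multiplication by rotations. The formula
$$|v|_x=|(a_x\otimes b_x)^{-1}v|$$
defines a $\Gamma$-invariant, hence complete, Riemannian metric $g_0$ on $\tM$. Let $B_x=\{v\mid |v|_x<1\}$. Because $M$ is compact, we may assume, after composing $D$ with a homothety, that $\overline{B_x}\subset\cV_x$ for all $x$. The convex sets
$$T_x=x+B_x$$
then have uniformly bounded $g_0$-diameter.

The flip $\xi\otimes\eta\mapsto\eta\otimes\xi$ is an isometry exchanging the two factors. So {\it we assume from now on that $\rho_1$ dominates $\rho_2$}. The letter $C$ denotes constants which may change from line to line. As $a_x$ and $b_x$ are bounded on a compact fundamental set, we have
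\begin{equation}
\label{eq.dom}
\|b_x\|\le C\|a_x\|\qquad\text{for all }x\in\tM.
\end{equation}

\subsection{Leaves and triangles}
Let $P\subset V$ be a $2$-plane. The {\it $P$-leaf} through $x$ is the connected component of $x$ in $D^{-1}(D(x)+P)$. It is {\it complete} if $P\subset\cV_y$ for one of its points $y$. The leaf is then equal to $y+P$, and the inclusion holds at all of its points. We speak of $\alpha$-leaves and $\beta$-leaves when $P$ is an $\alpha$-plane or a $\beta$-plane.

\begin{lemma}
\label{lem.triangle}
Let $S$ be a $P$-leaf which is not convex. There are a point $x\in S$ and a closed triangle $\Theta\subset P$ with vertex $0$ such that $\Theta\setminus\cV_x$ consists of a single point $w$, interior to the side opposite to $0$.
\end{lemma}

\begin{proof}
Suppose that $\cV_x\cap P$ is convex for every $x\in S$. Then two consecutive segments of $S$ can be replaced by a single one. So $S=x+(\cV_x\cap P)$, and $S$ is convex.

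Hence there are $x\in S$ and linearly independent $u,v\in\cV_x\cap P$ such that $[u,v]\not\subset\cV_x$. Lengthen $u$ and $v$ slightly inside $\cV_x$. Let $\Theta_0$ be the closed triangle with vertices $0,u,v$. The compact set $K=\Theta_0\setminus\cV_x$ misses $[0,u]\cup[0,v]$, and now contains an interior point of $\Theta_0$.

Almost every linear form attains its minimum on $K$ at a single point, since the support function of $K$ is differentiable almost everywhere. Choose such a form $\lambda$ close to the form equal to $1$ at $u$ and $v$, and let $w$ be the minimum point. Then $0<\lambda(w)<\min(\lambda(u),\lambda(v))$, and $\Theta=\Theta_0\cap\{\lambda\le\lambda(w)\}$ has the required property.
\end{proof}

\section{The $\beta$-leaves}
\label{sec.beta}

For $x\in\tM$, choose a unit vector $\xi_x$ with $|a_x^{-1}\xi_x|=\|a_x\|^{-1}$. Since $\|b_x^{-1}\|=\|b_x\|$, inequality (\ref{eq.dom}) gives
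\begin{equation}
\label{eq.segment}
|\xi_x\otimes\eta|_x\le C|\eta|\qquad\text{for all }\eta\in\R^2.
\end{equation}
Thus $B_x$ meets every $\beta$-plane in a set containing a segment of fixed Euclidean length centered at $0$. This is what is needed to run Carri\`ere's convexity argument \cite{carriere} inside the $\beta$-leaves.

\begin{proposition}
\label{prop.beta}
Every $\beta$-leaf $S$ is convex, and $D(S)$ is a plane, a half-plane or a strip.

Moreover, let $x_k\in S$ be such that $D(x_k)$ converges to a boundary point of $D(S)$. If $v_k\in B_{x_k}$ are tangent to $S$ and converge to $v$, then $v$ is parallel to the boundary of $D(S)$.
\end{proposition}

\begin{proof}
Let $P=\R^2\otimes\eta$, with $|\eta|=1$, be the direction of $S$. Suppose that $S$ is not convex. Take $x,\Theta,w$ as in Lemma \ref{lem.triangle}, and set $x_k=x+s_kw$ with $s_k\uparrow1$.

Fix a small $c>0$. By (\ref{eq.segment}), the two vectors $\pm c\,\xi_{x_k}\otimes\eta$ belong to $B_{x_k}$. For large $k$, one of them, say $u_k$, is such that $s_kw+u_k$ is interior to $\Theta$. Then $x_k+u_k=x+(s_kw+u_k)$. Along a subsequence, $s_kw+u_k$ converges to a point of $\Theta\setminus\{w\}\subset\cV_x$, so $x_k+u_k$ converges in $\tM$. The $g_0$-distance from $x_k$ to $x_k+u_k$ is bounded, so this subsequence of $(x_k)$ stays in a compact set. This contradicts Lemma \ref{lem.convex}. Hence $S$ is convex.

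Now let $x_k,v_k$ be as in the statement, and let $p=\lim D(x_k)$. The points $p\pm v$ lie in the closure of the open convex set $D(S)$, and $p$ lies on its boundary. So the segment $[p-v,p+v]$ is contained in the boundary. By (\ref{eq.segment}), at every boundary point $p$ we can arrange that $v\ne0$. The closure of $D(S)$ therefore has no extreme point, so it contains a line. Both assertions follow.
\end{proof}

If $S$ is an incomplete $\beta$-leaf with direction $\R^2\otimes\eta$, we denote by $\xi(S)\in{\bf RP}^1$ the line such that the boundary of $D(S)$ is parallel to $\xi(S)\otimes\eta$.

\section{The boundary of an $\alpha$-leaf}
\label{sec.alpha}

In this section, $\Sigma$ is an incomplete $\alpha$-leaf. We choose a positive orthonormal basis $(e_1,e_2)$ of $\R^2$ such that the direction of $\Sigma$ is $e_1\otimes\R^2$, and we identify this plane with $\R^2$. Let $\overline\Sigma$ be the completion of $\Sigma$ for its Euclidean path metric, and let $\partial\Sigma=\overline\Sigma\setminus\Sigma$.

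\subsection{The slope function}
Define $\theta(x)\in\R$ and $h(x)>0$ by
$$|a_x^{-1}(se_1+te_2)|^2=\frac{(s-\theta t)^2+h^2t^2}{h}.$$
The function $\zeta=\theta+ih$ is the first component of our equivariant map, read in the upper half-plane. By compactness of $M$ it is Lipschitz from $g_0$ to the hyperbolic metric:
$$|d\zeta(v)|\le Ch\,|v|_x.$$

For $x\in\Sigma$, consider the ellipse
$$\cE_x=\{u\in\R^2\mid e_1\otimes u\in B_x\}=\sqrt h\;b_x(\{|u|<1\}).$$
Taking the trace of the quadratic form above gives $\|a_x\|^2\le(1+|\zeta|^2)/h$. With (\ref{eq.dom}), we get
\begin{equation}
\label{eq.radius}
\sup_{u\in\cE_x}|u|=\sqrt h\,\|b_x\|\le C(1+|\zeta|).
\end{equation}
Since $\det b_x=1$, we also have
$$h\,|e_1\otimes\eta|_x=\sqrt h\,|b_x^{-1}\eta|=\sup_{u\in\cE_x}|\det(u,\eta)|.$$
The derivative of $\zeta$ along $\Sigma$ is therefore controlled by the width of the ellipse {\it across} the direction of motion:
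\begin{equation}
\label{eq.width}
|d\zeta(\eta)|\le C\sup_{u\in\cE_x}|\det(u,\eta)|.
\end{equation}

By (\ref{eq.radius}), (\ref{eq.width}) and Gr\"onwall's lemma, $\zeta$ is bounded and Lipschitz on bounded subsets of $\Sigma$. So it extends continuously to $\overline\Sigma$.

We have $h=0$ on $\partial\Sigma$. Indeed, if $h(p)>0$, then $a_x$, and hence $b_x$, is bounded for $x$ near $p$. The ellipses $\cE_x$ then contain a fixed disc, which forces $p\in\Sigma$. We call the real number $\theta(p)$ the {\it slope} of $p\in\partial\Sigma$.

\begin{lemma}
\label{lem.slope}
Let $p\in\partial\Sigma$ be the end of an incomplete ray of $\Sigma$ with direction $e_1\otimes\eta$, and let $S$ be the $\beta$-leaf with direction $\R^2\otimes\eta$ containing this ray. Then $\xi(S)$ is spanned by $\theta(p)e_1+e_2$.

In particular, if an open segment of $\Sigma$ has both of its ends in $\partial\Sigma$, these ends have the same slope.
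\end{lemma}

\begin{proof}
At a point $x$ of the ray,
$$|(\theta(x)e_1+e_2)\otimes\eta|_x=\sqrt h\,|b_x^{-1}\eta|,$$
and this is bounded by (\ref{eq.radius}). So a fixed nonzero multiple of $(\theta(x)e_1+e_2)\otimes\eta$ belongs to $B_x$. Letting $x$ tend to $p$, we conclude by Proposition \ref{prop.beta}. The two ends of a segment give the same leaf $S$, whence the second assertion.
\end{proof}

\subsection{Maximal discs}
For $y\in\Sigma$, let $d(y)$ be the radius of the largest open Euclidean disc centered at $0$ in $\cV_y\cap(e_1\otimes\R^2)$. Let $\Delta_y\subset\Sigma$ be the corresponding convex disc centered at $y$. The function $d$ is finite, positive and continuous. The {\it contact set}
$$\cC(y)=\{D(y)+w\mid w\in e_1\otimes\R^2,\ |w|=d(y),\ w\notin\cV_y\}$$
is compact and nonempty.

Each point of $\cC(y)$ is the end of an incomplete radius of $\Delta_y$, so it has a slope. Two such points are the ends of a chord of $\Delta_y$. By Lemma \ref{lem.slope}, they have the same slope. We denote this common value by $f(y)$.

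\begin{lemma}
\label{lem.flat}
Let $y_k\to y$ in $\Sigma$, and let $p_k\in\cC(y_k)$ converge to $p$. Put $\delta_k=|p_k-p|$ and $n=(D(y)-p)/d(y)$. Then $p\in\cC(y)$, and
$$\langle p_k-p,n\rangle=o(\delta_k),\qquad f(y_k)-f(y)=o(\delta_k).$$
In particular, $f$ is continuous.
\end{lemma}

\begin{proof}
The condition $v\in\cV_x$ is open in $(x,v)$, so $p\in\cC(y)$. Let $n_k=(D(y_k)-p_k)/d(y_k)$, which tends to $n$. For large $k$, each of the discs $\Delta_y,\Delta_{y_k}$ contains the center of the other. By Lemma \ref{lem.convex}, $p_k\notin D(\Delta_y)$ and $p\notin D(\Delta_{y_k})$. This reads
$$\langle p_k-p,n\rangle\le\frac{\delta_k^2}{2d(y)},\qquad \langle p-p_k,n_k\rangle\le\frac{\delta_k^2}{2d(y_k)},$$
and the first estimate follows.

Next we claim that
\begin{equation}
\label{eq.thin}
\sup_{u\in\cE_x}|\langle u,n\rangle|\to0\qquad\text{as }x\in\Delta_y,\ D(x)\to p.
\end{equation}
Otherwise there are $x_j\in\Delta_y$ with $D(x_j)\to p$, and vectors $u_j\in\cE_{x_j}$ converging to some $u$ with $\langle u,n\rangle>0$. Here we use that the ellipses are bounded, by (\ref{eq.radius}). For small $s>0$ we have $p+su\in D(\Delta_y)$, so $x_j+su_j$ converges in $\Delta_y$. Hence $(x_j)$ stays in a compact subset of $\tM$. This is impossible because $h(x_j)\to0$, and the claim is proved.

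If $\delta_k=0$ and $k$ is large, the two discs share a segment ending at $p$, and $f(y_k)=f(y)$. So assume that $\delta_k>0$. Fix $\varepsilon>0$, and consider the broken line with successive vertices
$$p,\qquad p+\varepsilon\delta_kn,\qquad p_k+\varepsilon\delta_kn,\qquad p_k.$$
Let $k$ be large. Apart from the endpoints $p$ and $p_k$, the first two sides lie in $D(\Delta_y)$, by the first estimate, and the third side lies in $D(\Delta_{y_k})$. By Lemma \ref{lem.convex}, the lifts to the two discs fit together into a path of $\overline\Sigma$, along which $\theta$ goes from $f(y)$ to $f(y_k)$.

On the first and third sides, $\theta$ varies by at most $C\varepsilon\delta_k$, since it is Lipschitz on bounded sets. The second side has length $\delta_k$, and its unit direction $\eta_k$ satisfies $\langle\eta_k,n\rangle\to0$. At a point $x$ of this side and for $u\in\cE_x$,
$$|\det(u,\eta_k)|\le|\langle u,n\rangle|+|u|\,|\langle\eta_k,n\rangle|.$$
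The right-hand side tends uniformly to $0$, by (\ref{eq.radius}) and (\ref{eq.thin}). By (\ref{eq.width}), $\theta$ varies by $o(\delta_k)$ on the second side. As $\varepsilon$ is arbitrary, the second estimate follows.

Continuity of $f$ follows too, since any choice of $p_k\in\cC(y_k)$ has a convergent subsequence.
\end{proof}

\subsection{The slope is constant}

\begin{proposition}
\label{prop.constant}
The ends of all the incomplete rays of $\Sigma$ have the same slope.
\end{proposition}

\begin{proof}
We first show that $f$ is constant along any compact segment $y(t)=y_0+t\tau$ of $\Sigma$, where $|\tau|=1$. We write $f(t)$ and $\cC(t)$ for $f(y(t))$ and $\cC(y(t))$.

Let $t<t'$ be close, $p\in\cC(t)$ and $p'\in\cC(t')$. By Lemma \ref{lem.convex},
$$|p-D(y(t))|\le|p'-D(y(t))|,\qquad|p'-D(y(t'))|\le|p-D(y(t'))|.$$
Squaring and adding, we find $\langle p'-p,\tau\rangle\ge0$. Hence the function
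$$m(t)=\max_{p\in\cC(t)}\langle p,\tau\rangle$$
is nondecreasing.

Let $Z$ be the set of those $t$ for which $\cC(t)$ meets the line $D(y_0)+\R\tau$. It is closed, by Lemma \ref{lem.flat}. For $t\in Z$, the number $f(t)$ is the slope of an end of the maximal geodesic containing our segment. By Lemma \ref{lem.slope}, $f$ is constant on $Z$.

Now let $t\notin Z$ and $t_k\downarrow t$. Choose $p_k\in\cC(t_k)$ with $\langle p_k,\tau\rangle=m(t_k)$. Along a subsequence, $p_k\to p\in\cC(t)$, and $\langle p,\tau\rangle=m(t)$ because $m$ is nondecreasing. Since $t\notin Z$, the vector $n$ of Lemma \ref{lem.flat} is not parallel to $\tau$. The first estimate of that lemma then gives $|p_k-p|=O(m(t_k)-m(t))$. The second one gives
$$f(t_k)-f(t)=o(m(t_k)-m(t)).$$
Consequently, for every $\varepsilon>0$ and all $t'>t$ close enough to $t$,
\begin{equation}
\label{eq.dini}
|f(t')-f(t)|\le\varepsilon\,(m(t')-m(t)).
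\end{equation}

Let $[t_0,t_1]$ be disjoint from $Z$. Consider the set of $t\in[t_0,t_1]$ such that $|f(t)-f(t_0)|\le\varepsilon(m(t)-m(t_0))$. It contains its supremum, because $f$ is continuous and $m$ is nondecreasing. By (\ref{eq.dini}), this supremum is $t_1$. Letting $\varepsilon\to0$, we get $f(t_1)=f(t_0)$.

So $f$ is constant on $Z$ and on each interval of its complement. By continuity it is constant on the segment, and therefore on the connected surface $\Sigma$.

Finally, let $y$ tend to the end $p$ of an incomplete ray. Then $d(y)\to0$, so the ends of the incomplete radii of $\Delta_y$ tend to $p$ in $\overline\Sigma$. Hence $\theta(p)$ is the constant value of $f$.
\end{proof}

\section{A foliation by complete planes}
\label{sec.foliation}

\begin{proposition}
\label{prop.foliation}
Assume that $M$ is incomplete. Then there is a line $\xi\subset\R^2$, invariant under $\rho_1(\Gamma)$, such that all the leaves with direction $\Pi=\xi\otimes\R^2$ are complete.
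\end{proposition}

\begin{proof}
Let $Y\subset\tM$ be the union of the incomplete $\beta$-leaves. It is nonempty. Otherwise the four commuting parallel vector fields $e_i\otimes e_j$ would be complete, and so would $M$.

Let $S,S'$ be two incomplete $\beta$-leaves through a point $y$. Choose a line $\xi_0$ different from $\xi(S)$ and $\xi(S')$, and let $\Sigma$ be the $\alpha$-leaf through $y$ with direction $\xi_0\otimes\R^2$. The geodesic through $y$ tangent to both $\Sigma$ and $S$ is not parallel to the boundary of $D(S)$, so it contains an incomplete ray. The same holds for $S'$. By Lemma \ref{lem.slope} and Proposition \ref{prop.constant}, $\xi(S)=\xi(S')$. We denote this line by $\xi(y)$.

Let $y\in Y$ and $\xi_0\ne\xi(y)$. As we just saw, the $\alpha$-leaf $\Sigma$ through $y$ with direction $\xi_0\otimes\R^2$ is incomplete. Hence every $y'\in\Sigma$ is the origin of an incomplete ray of $\Sigma$. The same two results show that $y'\in Y$ and $\xi(y')=\xi(y)$.

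Fix three distinct lines of $\R^2$. Any two of the corresponding $\alpha$-planes span $V$. So each point of $\tM$ has a neighborhood $O$ with the following property: for any two of these three planes, any two points of $O$ are joined by a segment tangent to the first followed by a segment tangent to the second. If $O$ contains a point $y\in Y$, we use two lines different from $\xi(y)$. We find that $O\subset Y$ and that the function $\xi$ is constant on $O$.

By connectedness, $Y=\tM$ and $\xi(y)$ is a constant line $\xi$. It is invariant under $\rho_1(\Gamma)$, because $\Gamma$ permutes the incomplete $\beta$-leaves. Every geodesic with direction $\xi\otimes\eta$ lies in a $\beta$-leaf which is either complete or has boundary parallel to that geodesic. By Proposition \ref{prop.beta}, all these geodesics are complete.
\end{proof}

\section{Half-spaces}
\label{sec.half}

A {\it half-space} of $\tM$ is a convex subset whose image under $D$ is an open half-space of $V$. Such sets play a central role in \cite{fried} and \cite{choi}. Goldman and Hirsch \cite{gh84} showed that the holonomy of a closed affine manifold with parallel volume preserves no proper affine subspace. We adapt their idea to half-spaces which need not be invariant. Domination is not used in this section.

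\begin{proposition}
\label{prop.half}
If $\tM$ contains a half-space, then $M$ is complete.
\end{proposition}

\begin{proof}
Assume that $M$ is incomplete. For $x\in\tM$, let $K_x$ be the complement in $V$ of the union of the sets $D(U)$, where $U$ runs over the half-spaces containing $x$. The set $K_x$ is closed and convex. It is nonempty, because this union is contained in $D(x)+\cV_x\ne V$.

Let $\sigma(x)$ be the point of $K_x$ nearest to $D(x)$ for the norm $|\cdot|_x$. Set
$$N(x)=D(x)-\sigma(x),\qquad \ell(x)=|N(x)|_x.$$
The map $\sigma$ is equivariant, and $\ell(x)>0$ exactly when $x$ belongs to some half-space. In that case
$$H_x=\{q\in V\mid\langle q-\sigma(x),N(x)\rangle_x>0\}$$
is disjoint from $K_x$, so it is contained in $D(x)+\cV_x$. Hence $H_x=D(U_x)$ for a half-space $U_x$ containing $x$. By definition of $\sigma$,
\begin{equation}
\label{eq.support}
\langle\sigma(x')-\sigma(x),N(x)\rangle_x\le0\qquad\text{for all }x'\in U_x.
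\end{equation}
When $\ell(x)=0$ we set $U_x=\emptyset$.

We show that $\sigma$ is locally Lipschitz. Let $x,x'$ lie in a relatively compact open convex set, and put $\delta=|D(x)-D(x')|$.

If $x\notin U_{x'}$, then either $\ell(x')=0$, or $D(x)\notin H_{x'}$ by Lemma \ref{lem.convex}. In both cases $\ell(x')\le C\delta$. If $x\in U_{x'}$, then $\sigma(x)\notin H_{x'}$, so $\ell(x')\le|D(x')-\sigma(x)|_{x'}$. Thus we always have
$$\ell(x')\le C(\delta+\ell(x)),$$
and $\ell$ is locally bounded. Moreover, if $x\notin U_{x'}$ or $x'\notin U_x$, then both $\ell(x)$ and $\ell(x')$ are at most $C\delta$, and therefore $|\sigma(x)-\sigma(x')|\le C\delta$.

In the remaining case, put $u=\sigma(x')-\sigma(x)$. We apply (\ref{eq.support}) twice, and use that the scalar products at $x$ and $x'$ differ by $O(\delta)$. This gives
$$\langle u,N(x)-N(x')\rangle_x\le C\delta\,|u|.$$
Since $N(x)-N(x')=u+D(x)-D(x')$, we get $|u|\le C\delta$. So $\sigma$ is locally Lipschitz, and the set $\{\ell>0\}$ is open.

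At almost every point of $\{\ell=0\}$, the differentials of $\sigma$ and $D$ agree. At a point of $\{\ell>0\}$ where $\sigma$ is differentiable, (\ref{eq.support}) shows that the image of $d\sigma$ is orthogonal to $N(x)$, so the Jacobian vanishes. Denoting by ${\rm vol}$ the parallel volume form, we obtain
$$\int_M\sigma^*{\rm vol}={\rm vol}(\{\ell=0\}/\Gamma).$$

On the other hand, $N$ is a Lipschitz vector field on $M$. For a smooth vector field $X$ on $M$, the maps $D-tX$ form an equivariant homotopy. The forms $(D-tX)^*{\rm vol}$ thus descend to cohomologous forms on $M$, all of integral ${\rm vol}(M)$. Approximate $N$ by smooth fields whose derivatives are bounded and converge almost everywhere. We get $\int_M\sigma^*{\rm vol}={\rm vol}(M)$.

Hence the open set $\{\ell>0\}$ has measure zero. It is therefore empty, and $\tM$ contains no half-space.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

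Assume, for a contradiction, that $M$ is incomplete. Let $\xi$ and $\Pi$ be given by Proposition \ref{prop.foliation}. The group $\Pi$ acts on $\tM$ by $x\mapsto x+v$.

Let $\Sigma$ be an $\alpha$-leaf with direction $\xi_0\otimes\R^2$, where $\xi_0\ne\xi$. The component of $D$ along $\Pi$, in the splitting $V=(\xi_0\otimes\R^2)\oplus\Pi$, is $\Pi$-equivariant. So $\tM$ is the product of $\Pi$ and a fiber of this component. This fiber is connected, hence equal to $\Sigma$ for the appropriate value. Thus $\tM\simeq\Sigma\times\Pi$. By Theorem \ref{thm.dgh}, $D$ is not injective. Therefore
\begin{equation}
\label{eq.noninj}
D\text{ is not injective on }\Sigma.
\end{equation}

Let $\chi(\gamma)>0$ be the absolute value of the eigenvalue of $\rho_1(\gamma)$ on $\xi$. Up to sign, the linear holonomy acts on $V/\Pi\simeq\R^2$ by $\chi^{-1}\rho_2$. We will freely replace $\Gamma$ by subgroups of finite index.

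\subsection{Representations dominated by a reducible one}

\begin{lemma}
\label{lem.algebra}
After passing to a subgroup of finite index, one of the following holds.
\begin{enumerate}
\item[(a)] The group $\rho_2(\Gamma)$ preserves a line $\R\eta_0$, and the absolute value $\chi_2$ of its eigenvalue on this line is equal to $\chi$ or to $\chi^{-1}$.
\item[(b)] There is $\kappa'<1$ such that $\|\rho_2(\gamma)\|\le C\max(\chi(\gamma),\chi(\gamma)^{-1})^{\kappa'}$ for all $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho_2$ is bounded, (b) holds. Assume that it is not.

The representation $\rho_1$ is trivial on the second derived subgroup $\Gamma''$. By domination, $\rho_2(\Gamma'')$ is a bounded normal subgroup of $\rho_2(\Gamma)$. If it were nontrivial, it would have a unique fixed point in ${\bf H}^2$, and $\rho_2(\Gamma)$ would be bounded. So $\rho_2(\Gamma)$ is solvable and unbounded. A subgroup of index at most two therefore preserves a line $\R\eta_0$, with a character $\chi_2$.

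Applying domination to powers of $\gamma$, we get $|\log\chi_2|\le|\log\chi|$. Both sides are absolute values of homomorphisms from $\Gamma$ to $\R$, so $\chi_2=\chi^\kappa$ for some $\kappa$ with $|\kappa|\le1$. If $\kappa=\pm1$ or if $\chi$ is trivial, (a) holds.

Assume now that $|\kappa|<1$, and choose $\gamma_0$ with $\mu=\chi(\gamma_0)<1$. Write both representations in upper triangular form. For $\gamma\in\ker\chi$, the matrices $\rho_1(\gamma)$ and $\rho_2(\gamma)$ are unipotent, with off-diagonal entries $w_1$ and $w_2$. For $\gamma_0^j\gamma^{m}\gamma_0^{-j}$, these entries become $m\mu^{2j}w_1$ and $m\mu^{2\kappa j}w_2$. Take $m=\lfloor\mu^{-2j}\rfloor$ and let $j\to\infty$. The first entry stays bounded, and the second does not unless $w_2=0$. By domination, $\rho_2$ is trivial on $\ker\chi$. In particular, $\rho_2(\Gamma)$ is abelian.

If $\kappa\ne0$, the group $\rho_2(\Gamma)$ contains a hyperbolic element. It is then diagonalizable, and (b) holds with $\kappa'=|\kappa|$.

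If $\kappa=0$, then $\rho_2$ is unipotent, and its off-diagonal entry is an additive function of $\log\chi$. We claim that this function is bounded on bounded sets. If $\rho_1(\Gamma)$ is abelian, it is diagonalizable, so $\rho_1$ is bounded wherever $\log\chi$ is. If it is not abelian, $\rho_1(\ker\chi)$ is a nontrivial group of unipotent matrices. Elements with bounded $\log\chi$ can then be multiplied by elements of $\ker\chi$ so that their images under $\rho_1$ become bounded, and this does not change $\rho_2$. In both cases the claim follows from domination. An additive function on a subgroup of $\R$ which is bounded on bounded sets is linear. Hence $\|\rho_2\|\le C(1+|\log\chi|)$, and (b) holds.
\end{proof}

\subsection{Case (a)}
We also denote by $\xi_0$ a nonzero vector of the line $\xi_0$, and we put $v_0=\xi_0\otimes\eta_0$.

Suppose that $\chi_2=\chi$. After passing to a subgroup of index at most two, the class of $v_0$ in $V/\Pi$ is fixed by the linear holonomy. The vector field on $\tM$ which is $g_0$-orthogonal to $\Pi$ and congruent to $v_0$ modulo $\Pi$ is then $\Gamma$-invariant, hence complete. Its orbits project along $\Pi$ onto geodesics of $\Sigma$ with direction $v_0$, so these geodesics are complete. Thus $\Sigma\simeq\R\times J$, where $J$ is a connected curve which $D$ immerses in a line. Such an immersion is injective. This contradicts (\ref{eq.noninj}).

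Suppose that $\chi_2=\chi^{-1}$. After passing to a subgroup of index at most two, a linear form $\lambda$ with kernel $\Pi\oplus\R v_0$ is invariant. Take a $\Gamma$-invariant vector field on which $\lambda$ equals $1$. Its flow identifies $\tM$ with the product of $\R$ and any level set of $\lambda\circ D$, so these level sets are connected. Their intersections with $\Sigma$ are then connected curves, which $D$ immerses, hence embeds, in distinct parallel lines. This again contradicts (\ref{eq.noninj}).

\subsection{Case (b)}
By (\ref{eq.noninj}), the leaf $\Sigma$ is not convex. Take $x,\Theta,w$ as in Lemma \ref{lem.triangle}, and set $x_k=x+s_kw$ with $s_k\uparrow1$. Passing to a subsequence, choose $\gamma_k\in\Gamma$ such that $\gamma_kx_k$ converges to a point $x_\infty$. Let $\pi:V\to V/\Pi$ be the projection.

The set $T_{x_k}+\Pi$ is convex and meets the incomplete ray $x+[0,1)w$. By Lemma \ref{lem.convex}, the ellipse $\pi(B_{x_k})$ does not contain $(1-s_k)\pi(w)$. So its minor axis tends to $0$.

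Put $\chi_k=\chi(\gamma_k^{-1})$ and $\nu_k=\|\rho_2(\gamma_k^{-1})\|$. Up to bounded factors, the axes of this ellipse are $\chi_k^{-1}\nu_k^{-1}$ and $\chi_k^{-1}\nu_k$. By (b), the first can tend to $0$ only if $\chi_k\to\infty$, and then the second tends to $0$ as well. Hence the diameter of $\pi(B_{x_k})$ tends to $0$. Equivalently,
\begin{equation}
\label{eq.shrink}
\pi\circ L(\gamma_k)^{-1}\to0.
\end{equation}

Consider the open convex set $W=(x+{\rm int}\,\Theta)+\Pi$. Let $\lambda$ be the linear form which vanishes on $\Pi$ and equals $1$ on the side of $\Theta$ containing $w$. Since $w$ is interior to this side, there is $\varepsilon>0$ such that, for large $k$,
$$D(W)\supset D(x_k)+\{v\mid\lambda(v)\le0,\ |\pi(v)|\le\varepsilon\}.$$
After normalization by positive factors and extraction, the forms $\lambda\circ L(\gamma_k)^{-1}$ converge to a nonzero form $\lambda_\infty$. Let
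$$H=\{q\in V\mid\lambda_\infty(q-D(x_\infty))<0\}.$$
By (\ref{eq.shrink}), every compact subset of $H$ is contained in $D(\gamma_kW)$ for large $k$.

Choose $z\in T_{x_\infty}$ with $D(z)\in H$. For large $k$, the convex sets $\gamma_kW$ and $T_{x_\infty}$ both contain $\gamma_kx_k$. By Lemma \ref{lem.convex}, $z\in\gamma_kW$. It follows that $H-D(z)\subset\cV_z$, so $\tM$ contains a half-space. By Proposition \ref{prop.half}, $M$ is complete. This contradiction proves Theorem \ref{thm.main}. \qed

\subsection{Proof of Corollary \ref{coro}}
We use a result of Abels--Margulis--Soifer and Benoist, in the form given in \cite[Theorem 4.12]{ggkw}. For our representation with reductive Zariski closure, it provides a finite set $F\subset\Gamma$ and a constant $C$ with the following property: for every $\gamma\in\Gamma$ there is $\varphi\in F$ such that
$$\big|\log r(\rho_i(\gamma\varphi))-\log\|\rho_i(\gamma)\|\big|\le C\qquad\text{for }i=1,2.$$
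If $r(\rho_2(\gamma))\le r(\rho_1(\gamma))$ for all $\gamma$, it follows that $\rho_1$ dominates $\rho_2$. Then $M$ is complete, by Theorem \ref{thm.main}. The same holds with the indices exchanged. \qed

\end{document}
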